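\documentclass[leqno,11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Nm}{\mathrm N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Divisibility of Tate--Shafarevich groups of rational newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every positive integer $n$ we find infinitely many newforms of one fixed level, with rational coefficients and non-zero central $L$-value, whose Bloch--Kato Tate--Shafarevich group contains $(\Z/n\Z)^2$. When $n$ is odd we also find infinitely many such groups among the quadratic twists of a single newform of weight $O(n^2)$. The forms have complex multiplication and their weight grows with $n$. The corresponding question for elliptic curves remains open.
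\end{abstract}

\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $p$ be a prime. W.~Zhang \cite{Z} and Skinner--Zhang \cite{SZ} showed that the Kolyvagin system of Heegner points is indivisible by $p$ for many $p$ of good ordinary and multiplicative reduction, respectively. They deduced a converse to the theorem of Gross--Zagier and Kolyvagin and the $p$-part of the Birch--Swinnerton-Dyer formula in rank one. Kolyvagin's conjecture has since been proved in further cases \cite{Sw,BCGS,LZ}. OpenAI has announced the converse at every prime, and the full formula in Selmer corank at most one \cite{OA1,OA2}; see also \cite{BT2}. Such theorems compute the order of $\Sha(E/\Q)$, but they do not say whether a given prime ever divides it. This paper is about that complementary question, and it does not use the announced results.

The $p$-torsion of $\Sha(E/\Q)$ is unbounded for $p=2,3,5,7,13$ \cite{Kr,Ca,Fi,Ma}. The constructions that work for every $p$ enlarge either the base field \cite{Kl,CS} or the dimension of the abelian variety \cite{FS}. Here we keep to motives of rank two over $\Q$ with coefficients in $\Q$, and let the weight grow instead. We know of no earlier construction that reaches every prime within this class.

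Call a newform $f$ \emph{rational} if it has even weight $k$, trivial character and Fourier coefficients in $\Z$. In weight two these are the newforms of elliptic curves. Let $\Sha(f)$ be the Tate--Shafarevich group of Bloch and Kato at the central point (see \ref{selmer}). We prove:

\begin{thm}\label{thmA}
Let $n$ be a positive integer. There are infinitely many rational newforms $f$ of level $2^6\cdot17^2$ such that, with $k$ the weight of $f$,
\begin{itemize}
\item[\rm(a)] $L(f,k/2)\neq0$ and $\Sha(f)$ is finite;
\item[\rm(b)] $\Sha(f)$ contains $(\Z/n\Z)^2$.
\end{itemize}
One of them has weight $O(n^5)$. At another fixed level the same holds with $(\Z/n\Z)^{16}$ in {\rm(b)}.
\end{thm}

For odd $n$ the weight can be held fixed while the form varies. For even $k\geq2$ let
$$
g_k=\sum_{\alpha\in\Z[i],\ \alpha\equiv1\ (2+2i)}\alpha^{k-1}q^{\alpha\bar\alpha},
$$
a rational newform of weight $k$ and level $32$. Let $\chi_D$ be the character of $\Q(\sqrt D)$ and let $e(n)\leq n^2$ be the exponent of $(\Z[i]/n\Z[i])^\times$.

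\begin{thm}\label{thmB}
There is a positive even integer $k_0$ with the following property. Let $n$ be odd and let $k$ be a positive multiple of $k_0\,e(n)$. For large $Y$ there are $\gg_n Y^{1/2}(\log Y)^{-4}$ squarefree integers $0<D\leq Y$ such that
\begin{itemize}
\item[\rm(a)] $L(g_k\otimes\chi_D,k/2)\neq0$ and $\Sha(g_k\otimes\chi_D)$ is finite;
\item[\rm(b)] $\Sha(g_k\otimes\chi_D)$ contains $(\Z/n\Z)^2$.
\end{itemize}
\end{thm}

\noindent In Theorem \ref{thmB} the residual representations at the primes dividing $n$ are irreducible, so no Eisenstein congruence is involved.

Both theorems rest on a description of $\Sha$ in weights arithmetically close to that of an elliptic curve. Suppose $E$ has complex multiplication by a maximal order, with Hecke character $\psi$, and let $f_j$ be the newform of weight $2j+2$ attached to $\psi^{2j+1}$. Put $j_0=0$ if $E$ has root number $+1$ and $j_0=-1$ otherwise. Let $t_p$ be the corank of the fine Selmer group of $E[p^\infty]$, and let $d_p$ be the even member of $\{t_p,t_p+1\}$.

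\begin{thm}\label{thmC}
For each prime $p$ there is a constant $c=c(E,p)\geq0$ with the following property. Let $m>c$, and let $j>0$ satisfy $j\equiv j_0\pmod{12(p^2-1)p^m}$. Then $L(f_j,j+1)\neq0$, and
$$
\Sha(f_j)[p^\infty]\cong\bigoplus_i\Z/p^{a_i}\Z,\qquad a_1\geq a_2\geq\cdots,
$$
with $a_i\geq m-c$ for $i\leq d_p$ and $a_i\leq c$ for $i>d_p$. If $E$ has root number $+1$, then $d_p$ is the corank of $\Sel_{p^\infty}(E/\Q)$.
\end{thm}

These results fall short of the case one most wants, which is weight two, and they lie less deep than the theorems recalled in the first paragraph. We do not know that infinitely many primes divide the order of $\Sha(E/\Q)$ for some $E$. The congruences used below force the weight to grow with $p$, so they cannot decide this.

The proofs have three ingredients, each with an earlier source.
\begin{itemize}
\item We carry Selmer classes from $E$ to $f_j$ across a congruence (see Section \ref{near}). This is the idea of visibility \cite{CM}, applied to modular motives in \cite{DSW}. The use of the characters $\psi^{2j+1}$ to study the Selmer group of $E$ is due to Greenberg \cite{Gr1}.
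\item We construct twists of rank one with a point that is divisible by $n$ locally but not globally (see Section \ref{twists}). That local divisibility should matter near $j=-1$ is suggested by Rubin's formula \cite{Ru}. We combine descent with the Green--Tao theorem, as in \cite{KP} and, with polynomial patterns, \cite{Zy}.
\item We show that changing the weight lowers the $2$-adic Selmer rank of these twists from one to zero (see Section \ref{lower}). This is modelled on the rank-lowering in \cite{Z,SZ}, with the prime $2$ in the role of the level-raising prime. The converse theorem of Burungale and Tian \cite{BT1} then gives the non-vanishing in Theorem \ref{thmB}.
\end{itemize}

\section{Notation and preliminary results}

\subsection{The newforms $f_j$}

Let $E/\Q$ have conductor $N$, root number $w(E)$, and complex multiplication by the ring of integers $\cO$ of an imaginary quadratic field $K$. Let $\chi_K$ be the character of $K$. The twist $E^K$ of $E$ by $\chi_K$ is isogenous to $E$ over $\Q$.

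The Hecke character $\psi$ of $E$ satisfies $\psi(\bar\fa)=\overline{\psi(\fa)}$. If $\ff$ is its conductor, then $\psi((\alpha))=\eta(\alpha)\alpha$ for a character $\eta:(\cO/\ff)^\times\to\cO^\times$, and $\eta$ agrees with $\chi_K$ on rational integers. For $j\geq0$, the theta series $f_j$ of the primitive character attached to $\psi^{2j+1}$ is therefore a rational newform of weight $2j+2$.

\begin{lem}\label{sign}
If $j\geq0$ and $j\equiv j_0\pmod{12}$, then $f_j$ has level $N$ and root number $+1$.
\end{lem}

\begin{proof}
Put $l=2j+1$, so $l\equiv\pm1\pmod{24}$. Then $\eta^l=\eta^{\pm1}$, so $\psi^l$ has conductor $\ff$ and $f_j$ has level $N$. Let $\gamma$ generate the product of $\ff$ and the different of $K$. By \cite[\S3.8]{IK} the root number of $\psi^l$ is
$$
W_l=i^{-l}\Big(\frac{\gamma}{|\gamma|}\Big)^{l}(\Nm\ff)^{-1/2}\sum_{a\in(\cO/\ff)^\times}\eta(a)^l e^{2\pi i\,\mathrm{Tr}(a/\gamma)}.
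$$
Since $(\gamma)=(\bar\gamma)$, the number $(\gamma/|\gamma|)^2=\gamma/\bar\gamma$ is a unit, and so $(\gamma/|\gamma|)^{24}=1$. If $l\equiv1\pmod{24}$ we get $W_l=W_1=w(E)$. If $l\equiv-1\pmod{24}$ we get $W_l=\eta(-1)\overline{W_1}=-w(E)$. The lemma follows from the definition of $j_0$.
\end{proof}

\subsection{Galois modules}

Let $p$ be any prime and $\varepsilon$ the $p$-adic cyclotomic character. Choose a basis of the Tate module $T_pE$ over $\cO_p=\cO\otimes\Z_p$. Then $\sigma\in G_\Q$ acts by $x\mapsto\rho(\sigma)\sigma(x)$ for a cocycle $\rho:G_\Q\to\cO_p^\times$. Taking determinants gives
\begin{equation}\label{det}
\chi_K\,\rho\,\bar\rho=\varepsilon .
\end{equation}
For $j\in\Z$ let $T_j$ be $\cO_p$ with the action defined by the cocycle $\rho^{2j+1}\varepsilon^{-j}$. Thus $T_j$ is the $(2j+1)$st tensor power of $T_pE$ over $\cO_p$, twisted by $\varepsilon^{-j}$. Put $V_j=T_j\otimes\Q_p$ and $A_j=V_j/T_j$.

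For $j\geq0$ and $\ell\nmid Np$, an arithmetic Frobenius at $\ell$ has trace $a_\ell(f_j)\ell^{-j}$ on $V_j$. So $V_j$ is the self-dual twist of the Galois representation of $f_j$. By \eqref{det} its determinant is $\varepsilon$, which gives a perfect alternating pairing $T_j\times T_j\to\Z_p(1)$.

\begin{lem}\label{cong}
We have $T_0\cong T_pE$ and $T_{-1}\cong T_pE^K$. If $j-j'$ is divisible by the exponent of $(\cO/p^m\cO)^\times$, then $A_j[p^m]\cong A_{j'}[p^m]$ as $G_\Q$-modules. This exponent divides $(p^2-1)p^m$.
\end{lem}

\begin{proof}
By \eqref{det} the cocycle of $T_{-1}$ is $\chi_K\bar\rho$, so $x\mapsto\bar x$ identifies $T_{-1}$ with $T_pE\otimes\chi_K$. Under the hypothesis on $j-j'$, the cocycles of $T_j$ and $T_{j'}$ agree modulo $p^m$. Finally, if $x\in\cO_p^\times$ then $x^{(p^2-1)p}\in1+p\cO_p$, and the $p^{m-1}$st power of such an element lies in $1+p^m\cO_p$.
\end{proof}

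\subsection{Selmer groups}\label{selmer}

For $j\geq0$ and a place $v$, let $H^1_f(\Q_v,A_j)$ be the image of the Bloch--Kato subspace $H^1_f(\Q_v,V_j)$. It is the unramified subgroup when $v\nmid Np\infty$. Following \cite{BK}, put
$$
\Sel_p(f_j)=\{x\in H^1(\Q,A_j):\loc_vx\in H^1_f(\Q_v,A_j)\text{ for all }v\}.
$$
Let $\Sha(f_j)$ be the direct sum over all $p$ of the quotient of $\Sel_p(f_j)$ by its maximal divisible subgroup. We always use the lattice $T_j$. When $A_j[p]$ is irreducible it is the only stable lattice up to scaling.

Let $\Sigma$ be the set of places dividing $Np\infty$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. Then $\Sel_p(f_j)\subset H^1(G_\Sigma,A_j)$, and both groups are cofinitely generated. For a $G_\Sigma$-module $B$ define the fine Selmer group
$$
R(B)=\ker\Big(H^1(G_\Sigma,B)\to\bigoplus_{v\in\Sigma}H^1(\Q_v,B)\Big).
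$$
Clearly $R(A_j)\subset\Sel_p(f_j)$. By definition, $t_p$ is the corank of $R(E[p^\infty])$. The group $\bigoplus_{v\in\Sigma}E(\Q_v)\otimes\Q_p/\Z_p$ has corank one, so
\begin{equation}\label{ts}
t_p\leq\mathrm{corank}\,\Sel_{p^\infty}(E/\Q)\leq t_p+1 .
\end{equation}

For a divisible $p$-primary module $A$ over a profinite group $G$ we will often use the exact sequence
\begin{equation}\label{kum}
0\to H^0(G,A)/p^m\to H^1(G,A[p^m])\to H^1(G,A)[p^m]\to0 .
\end{equation}

\subsection{The invariants $a_i$}

For a $p$-primary abelian group $B$ and $i\geq1$, let $a_i(B)$ be the supremum of the integers $a$ such that $B$ contains $(\Z/p^a\Z)^i$. A quotient of a finite abelian group is isomorphic to a subgroup of it. So $a_i$ does not increase on passing to a subgroup, or to a quotient of a finite group. It also follows that
\begin{equation}\label{ai}
a_i(B')\geq a_i(B)-c\quad\text{if there is a map $B\to B'$ with kernel killed by $p^c$.}
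\end{equation}
If $B$ is cofinitely generated, then $a_i(B)=\infty$ exactly when $i$ is at most its corank.

\subsection{Results from the literature}

We state these for the forms $f_j$, $j\geq0$.

\begin{thm}[{Greenberg \cite[Thm.~1]{Gr2}}]\label{greenberg}
There are only finitely many $j$ for which $f_j$ has root number $+1$ and $L(f_j,j+1)=0$.
\end{thm}

\begin{thm}[{Kato \cite[Thm.~14.2]{Ka}}]\label{kato}
If $L(f_j,j+1)\neq0$, then $\Sel_p(f_j)$ is finite for every $p$ and zero for almost all $p$.
\end{thm}

\begin{thm}[{Burungale--Tian \cite[Thm.~3.1]{BT1}}]\label{converse}
If $H^1_f(\Q,V_j)=0$ for one prime $p$, possibly $p=2$, then $L(f_j,j+1)\neq0$.
\end{thm}

\begin{thm}[{Flach \cite[Thms.~1 and 2]{Fl}}]\label{flach}
The group $\Sha(f_j)[p^\infty]$ carries a non-degenerate skew-symmetric pairing with values in $\Q_p/\Z_p$.
\end{thm}

Theorem \ref{converse} is the rank zero converse for CM newforms of even weight. We need it only for Theorem \ref{thmB}. A finite group with a pairing as in Theorem \ref{flach} has the form $M\times M$ or $M\times M\times\Z/2\Z$ (see \cite[\S6]{PS}). So if $S=\Sel_p(f_j)$ is finite, then for all $i\geq1$,
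\begin{equation}\label{pairs}
a_{2i}(S)=a_{2i-1}(S)\ \text{ if $p$ is odd},\qquad a_{2i}(S)\geq a_{2i-1}(S)-1\ \text{ if $p=2$}.
\end{equation}

\section{Selmer groups in nearby weights}\label{near}

Let $E'=E$ if $j_0=0$ and $E'=E^K$ if $j_0=-1$. Put $A=A_{j_0}\cong E'[p^\infty]$ and $t=t_p$. As $E'$ is isogenous to $E$, the group $R(A)$ has corank $t$.

\subsection{Two constants}

Let $c_p$ be the least integer $c\geq1$ such that $p^c$ kills $E'(\Q_v)[p^\infty]$ for every finite $v\in\Sigma$. Then $p^{c_p}$ kills $H^0(\Q,A)$. It also kills $H^0(\Q_v,A)/p^m$ for all $m$ and all $v\in\Sigma$, since at $v=\infty$ this group has order at most two.

We have $c_p=1$ for almost all $p$. Indeed, the groups $E'(\Q_v)_{\rm tors}$ for $v\mid N$ are finite. For odd $p\nmid N$ the group $E'(\Q_p)[p^\infty]$ injects into $E'(\F_p)$, which has order less than $p^2$.

\begin{lem}\label{relaxed}
The group $H^1(G_\Sigma,A)$ has corank $t+1$.
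\end{lem}

\begin{proof}
Let $V=V_{j_0}\cong V^*(1)$. For finite $v$ we have $H^0(\Q_v,V)=0$, and so $H^2(\Q_v,V)=0$ by local duality. By Poitou--Tate duality, $H^2(G_\Sigma,V)$ is then dual to $R(V)$, which has dimension $t$. The global Euler characteristic formula gives $\dim H^1(G_\Sigma,V)=\dim H^2(G_\Sigma,V)+1$.
\end{proof}

In particular $c'_p=c_p+a_{t+2}(H^1(G_\Sigma,A))$ is finite.

\subsection{The comparison}

\begin{prop}\label{compare}
Let $m>c_p$, and let $j\geq0$ satisfy $j\equiv j_0\pmod{(p^2-1)p^m}$.
\begin{itemize}
\item[\rm(i)] If $t\geq1$, then $a_t(\Sel_p(f_j))\geq m-2c_p$.
\item[\rm(ii)] If $m>c'_p$, then $a_{t+2}(\Sel_p(f_j))\leq c'_p$.
\end{itemize}
\end{prop}

\begin{proof}
Identify $A_j[p^m]$ with $A[p^m]$ by Lemma \ref{cong}. The $p^m$-torsion of $H^0(\Q,A_j)$ is then killed by $p^{c_p}$. Since $m>c_p$, so is all of $H^0(\Q,A_j)$.

Choose a subgroup of $R(A)$ isomorphic to $(\Z/p^m\Z)^t$, and let $X$ be its preimage in the finite group $H^1(G_\Sigma,A[p^m])$. By \eqref{kum}, $X$ maps onto this subgroup. For $x\in X$ and $v\in\Sigma$, the class $\loc_vx$ lies in the image of $H^0(\Q_v,A)/p^m$. Hence $p^{c_p}X\subset R(A[p^m])$, and so $a_t(R(A[p^m]))\geq m-c_p$. By \eqref{kum} again, the kernel of
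$$
R(A[p^m])=R(A_j[p^m])\to R(A_j)\subset\Sel_p(f_j)
$$
is killed by $p^{c_p}$. Part (i) now follows from \eqref{ai}.

The group $\Sel_p(f_j)[p^m]$ lies in $H^1(G_\Sigma,A_j)[p^m]$, which is a quotient of $H^1(G_\Sigma,A[p^m])$. The latter maps to $H^1(G_\Sigma,A)$ with kernel killed by $p^{c_p}$. Therefore
$$
\min\{m,\,a_{t+2}(\Sel_p(f_j))\}\leq a_{t+2}(H^1(G_\Sigma,A[p^m]))\leq c'_p,
$$
which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Take $c\geq\max\{2c_p+1,\,c'_p+1\}$ so large that $p^c-1$ exceeds all the exceptional $j$ in Theorem \ref{greenberg}. A positive $j$ as in the statement is at least $p^m-1$. By Lemma \ref{sign} and Theorem \ref{greenberg}, $L(f_j,j+1)\neq0$. By Theorem \ref{kato}, $\Sel_p(f_j)$ is finite and equal to $\Sha(f_j)[p^\infty]$. Write $a_i$ for its invariants.

Proposition \ref{compare} gives $a_i\geq m-2c_p$ for $i\leq t$ and $a_i\leq c'_p$ for $i\geq t+2$. It remains to place $a_{t+1}$, which we do by \eqref{pairs}. If $t$ is odd, then $a_{t+1}\geq a_t-1\geq m-c$. If $t$ is even, then $a_{t+1}\leq a_{t+2}+1\leq c$.

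If $w(E)=+1$, then the corank of $\Sel_{p^\infty}(E/\Q)$ is even by the parity theorem \cite[Thm.~1.4]{DD}. By \eqref{ts} it equals $d_p$. \qed

\section{Twists of rank one}\label{twists}

In this section and the next, $E$ is the curve $y^2=x^3-x$ and $f_j=g_{2j+2}$. For a positive squarefree $D\equiv5\pmod8$ let $E^D$ be the curve $Dy^2=x^3-x$. We recall some classical facts about it.
\begin{itemize}
\item It has root number $-1$, and it is isomorphic to its twist by $\chi_K$.
\item Its rational torsion subgroup is $E^D[2]$, and it has no rational cyclic isogeny of odd degree greater than one.
\item It has reduction of type III at $2$ and of type $\mathrm I_0^*$ at the primes dividing $D$.
\end{itemize}
The newforms and Galois modules attached to $E^D$ in Section 2 are $f_j\otimes\chi_D$ and $A_j^D=A_j\otimes\chi_D$.

\subsection{The set $\mathcal D$}

Let $\mathcal D$ be the set of positive squarefree $D\equiv5\pmod8$ such that
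\begin{itemize}
\item[(1)] the Selmer group of $E^D[2]$ has dimension at most $3$ over $\F_2$;
\item[(2)] there is a point $P_D\in E^D(\Q)$ with $\ord_2x(P_D)=-2$.
\end{itemize}

\begin{lem}\label{local2}
Let $D\in\mathcal D$. Then $E^D(\Q_2)=E^D[2]\times\Z_2P_D$ with $\Z_2P_D\cong\Z_2$. Moreover $\Sha(E^D/\Q)[2]=0$, and $E^D[2]\times\Z P_D$ has finite odd index in $E^D(\Q)$.
\end{lem}

\begin{proof}
The kernel of reduction $U\subset E^D(\Q_2)$ consists of the origin and the points with $\ord_2x<0$. It has index $4$, since the reduction has type III. The formula $x(2Q)=(x^2+1)^2/(4x^3-4x)$ shows that doubling lowers $\ord_2x$ by exactly $2$ on $U$. The graded pieces of the standard filtration of $U$ have order $2$. So $U\cong\Z_2$, with generator $P_D$. This gives the first claim, and shows that $P_D$ has infinite order.

By (1), $E^D(\Q)$ then has rank one and $\Sha(E^D/\Q)[2]=0$. The index is odd because $P_D\notin E^D[2]+2E^D(\Q_2)$.
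\end{proof}

\subsection{Descent}

Write $D=q_1\cdots q_r$ as a product of primes. Let $B$ be the $r\times r$ matrix over $\F_2$ in which, for $i\neq l$, $B_{il}=1$ exactly when $q_l$ is a non-residue modulo $q_i$, and in which each row sums to zero. Let $\Delta_a$ be the diagonal matrix whose $i$th entry is $1$ exactly when $a$ is a non-residue modulo $q_i$. Monsky's formula \cite[Appendix]{HB} says that the Selmer group of $E^D[2]$ has dimension
\begin{equation}\label{monsky}
2+\dim\ker\begin{pmatrix}B+\Delta_2&\Delta_2\\ \Delta_2&B+\Delta_{-2}\end{pmatrix}.
\end{equation}
For $D=5$ all four entries are $1$, and $(5/4,3/8)\in E^5(\Q)$. So $5\in\mathcal D$.

\begin{lem}\label{descent}
Let $s\equiv2\pmod4$. Suppose that
$$
q_1\equiv7\ (\mathrm{mod}\ 8),\qquad q_2\equiv3\ (\mathrm{mod}\ 8),\qquad q_3=q_1+s^2q_2,\qquad q_4=q_1-s^2q_2
$$
are distinct positive primes. Then $D=q_1q_2q_3q_4$ lies in $\mathcal D$, and we may take $x(P_D)=q_1/(s^2q_2)$.
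\end{lem}

\begin{proof}
We have $q_3\equiv q_4\equiv3\pmod8$, so $D\equiv5\pmod8$. For $x=q_1/(s^2q_2)$ we have $x^3-x=D/(s^3q_2^2)^2$ and $\ord_2x=-2$. This gives (2).

For (1), note that $\Delta_2=\mathrm{diag}(0,1,1,1)$ and $\Delta_{-2}=\mathrm{diag}(1,0,0,0)$. By quadratic reciprocity $B_{il}+B_{li}=1$ for $i\neq l$. As $q_1\equiv q_3\equiv q_4\pmod{q_2}$, we may write
$$
B_{21}=B_{23}=B_{24}=\delta,\qquad B_{12}=B_{32}=B_{42}=\beta,\qquad \beta+\delta=1 .
$$
Modulo $q_1$ we have $q_3\equiv s^2q_2$ and $q_4\equiv-s^2q_2$, and modulo $q_3$ we have $q_4\equiv-2s^2q_2$. So $B_{13}=\beta$, $B_{14}=\beta+1$ and $B_{34}=\beta$. This determines $B$. For $x\in\F_2^4$ with coordinate sum $\sigma$,
$$
Bx=(\beta\sigma+x_1+x_4,\ \ \delta\sigma,\ \ \beta\sigma+x_1+x_3,\ \ \beta\sigma+x_3+x_4).
$$

Let $(x,y)$ lie in the kernel in \eqref{monsky}, and let $\tau$ be the coordinate sum of $y$. The first seven of the eight equations read
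\begin{gather*}
x_4=x_1+\beta\sigma,\qquad y_2=x_2+\delta\sigma,\qquad y_3=x_1+\beta\sigma,\qquad y_4=x_3+\beta\sigma,\\
y_4=\beta\tau,\qquad x_2=\delta\tau,\qquad y_1=x_3+y_3+\beta\tau .
\end{gather*}
Hence
$$
x=(x_1,\ \delta\tau,\ \beta(\sigma+\tau),\ x_1+\beta\sigma),\qquad y=(x_1,\ \delta(\sigma+\tau),\ x_1+\beta\sigma,\ \beta\tau).
$$
Summing coordinates gives $\sigma=\tau$ and $\tau=\sigma+\tau$, so $\sigma=\tau=0$. Thus $(x,y)$ is determined by $x_1$, whatever the value of $\delta$. This gives (1).
\end{proof}

\subsection{Locally divisible points}

\begin{prop}\label{family}
Let $n$ be odd. For large $Y$ there are $\gg_nY^{1/2}(\log Y)^{-4}$ integers $D\in\mathcal D$ with $D\leq Y$ and $(D,n)=1$ such that, for every prime power $p^a\,\|\,n$,
\begin{itemize}
\item[\rm(i)] $P_D\in p^aE^D(\Q_v)$ for all $v\mid2pD\infty$;
\item[\rm(ii)] $P_D\notin pE^D(\Q)$.
\end{itemize}
\end{prop}

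\begin{proof}
Put $s=6n^2$. Consider the forms $u$, $w$, $u+s^2w$, $u-s^2w$ on the set
$$
u\equiv7,\quad w\equiv3\pmod8,\qquad 3s^2X\leq u\leq4s^2X,\qquad X\leq w\leq2X .
$$
No two of them are proportional, so the system has complexity at most two. There is no local obstruction to their being prime. At $2$ all four are odd. At an odd prime dividing $s$ we may take $u\equiv w\equiv1$. Any other prime $\ell$ is at least $5$, and four lines do not cover $\F_\ell^2$. By the theorem of Green and Tao \cite[Cor.~1.7]{GT}, all four values are prime for $\gg_nX^2(\log X)^{-4}$ pairs $(u,w)$.

For such a pair, $w<u-s^2w<u<u+s^2w$. Lemma \ref{descent} gives an element $D\in\mathcal D$ with $D\asymp_nX^4$, and $D$ determines the pair. For large $X$ we have $(D,n)=1$. Taking $X$ to be a small multiple of $Y^{1/4}$ gives the count.

For (i), the groups $E^D(\mathbb R)$, $E^D(\Q_2)$ and $E^D(\Q_\ell)$ for $\ell\mid D$ are $p$-divisible. The last of these has a pro-$\ell$ subgroup of index dividing $4$. At $p$ the curve has good reduction and $\ord_px(P_D)\leq-4a$. So $P_D$ lies in the subgroup $\widehat{E^D}(p^{2a}\Z_p)=p^{2a-1}\widehat{E^D}(p\Z_p)$ of the formal group, and $2a-1\geq a$.

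For (ii), view $E^D(\Q)$ inside $E(\overline\Q)$. Let $\hat h$ be the canonical height on $E$, normalized so that $\hat h(Q)-h(x(Q))$ is bounded. Let $Q\in E^D(\Q)$ have infinite order, with $x(Q)=b/d$ in lowest terms. Then $bd(b^2-d^2)$ is $D$ times a non-zero square, so $\hat h(Q)\geq\frac14\log D-O(1)$. On the other hand $\hat h(P_D)\leq\frac14\log D+O_n(1)$. If $P_D=pQ$, then $\hat h(P_D)\geq9\hat h(Q)$, which is impossible for large $X$.
\end{proof}

\section{Rank-lowering at $2$}\label{lower}

Theorem \ref{greenberg} treats one twist at a time, and its exceptional weights depend on the twist. Here we show that a single weight serves for all $D\in\mathcal D$. We do not compute the Bloch--Kato condition at $2$. What we need about it is read off from the twist $D=5$.

For $D\in\mathcal D$ let $\Sigma$ be the set of places dividing $2D\infty$. Write $\kappa$ for the global and local Kummer maps with values in the cohomology of $E^D[2^m]$. For $\ell\mid D$, inertia acts on $E^D[2^m]$ through a non-trivial character with values $\pm1$, so its $H^0$ and $H^1$ are killed by $2$. Hence
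\begin{equation}\label{four}
4\cdot H^1(\Q_v,E^D[2^m])=0\qquad\text{for }v\mid D\infty .
\end{equation}

\begin{lem}\label{cyclic}
Let $D\in\mathcal D$ and $m\geq1$. Then $8\cdot H^1(G_\Sigma,E^D[2^m])\subset\Z\,\kappa(P_D)$.
\end{lem}

\begin{proof}
Let $x\in H^1(G_\Sigma,E^D[2^m])$. The local Tate pairings of $4x$ with $\kappa(P_D)$ sum to zero. They vanish outside $\Sigma$, where both classes are unramified, and at $v\mid D\infty$ by \eqref{four}. So $\loc_2(4x)$ is orthogonal to $\kappa(P_D)$. It is also orthogonal to $\kappa(E^D[2])$, which is killed by $2$.

By Lemma \ref{local2}, $\loc_2(4x)$ is therefore orthogonal to $\kappa(E^D(\Q_2))$, and so lies in this group by local duality. Together with \eqref{four}, this shows that $4x$ is in the Selmer group of $E^D[2^m]$. By Lemma \ref{local2}, that group is generated by $\kappa(P_D)$ and $\kappa(E^D[2])$.
\end{proof}

\begin{prop}\label{nonvanish}
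There is an integer $m$ such that
$$
L(f_j\otimes\chi_D,\,j+1)\neq0
$$
for all $D\in\mathcal D$ and all positive $j\equiv-1\pmod{36\cdot2^m}$.
\end{prop}

\begin{proof}
By Lemma \ref{local2}, the $2^\infty$-Selmer group of $E^5$ has corank one and its localization at $2$ has infinite image. So $E^5$ has $t_2=d_2=0$ and $j_0=-1$. Let $c$ be an integer constant as in Theorem \ref{thmC} for $E^5$ and $p=2$, and put $m=c+5$. For $j$ as in the statement, Theorems \ref{thmC} and \ref{kato} give
\begin{equation}\label{bound5}
2^c\cdot\Sel_2(f_j\otimes\chi_5)=0 .
\end{equation}

Fix an isomorphism $A_j[2^m]\cong E[2^m]$, using Lemma \ref{cong}. By twisting, it identifies $A_j^D[2^m]$ with $E^D[2^m]$ for every $D$. For $D\in\mathcal D$ the ratio $D/5$ is a square in $\Q_2$. So over $\Q_2$ we may identify $E^D$ with $E^5$ and $A_j^D$ with $A_j^5$. Let
$$
\mathcal L\subset H^1(\Q_2,E^5[2^m])
$$
be the preimage of $H^1_f(\Q_2,A_j^5)$. This subgroup does not depend on $D$.

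Suppose $\Sel_2(f_j\otimes\chi_D)$ is infinite for some $D\in\mathcal D$. Then it has an element of order $2^m$. By \eqref{kum} this lifts to a class $x\in H^1(G_\Sigma,E^D[2^m])$ of order $2^m$ with $\loc_2x\in\mathcal L$. By Lemma \ref{cyclic}, $8x=b\,\kappa(P_D)$ for an integer $b$. Since $8x$ has order $2^{m-3}>1$, we have $\ord_2b\leq3$. So $\loc_2(8\kappa(P_D))\in\mathcal L$, and Lemma \ref{local2} gives
$$
8\,\kappa(E^5(\Q_2))\subset\mathcal L .
$$

Now consider $z=8\kappa(P_5)\in H^1(\Q,E^5[2^m])$, which has order $2^{m-3}$. Its localization at $2$ lies in $\mathcal L$. It is trivial at $5$ and $\infty$ by \eqref{four}, and unramified elsewhere. So its image in $H^1(\Q,A_j^5)$ lies in $\Sel_2(f_j\otimes\chi_5)$. The $2^m$-torsion of $H^0(\Q,A_j^5)$ is $E^5[2]$, so $H^0(\Q,A_j^5)$ is killed by $2$. By \eqref{kum} the image of $z$ has order at least $2^{m-4}=2^{c+1}$. This contradicts \eqref{bound5}.

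Hence $\Sel_2(f_j\otimes\chi_D)$ is finite for every $D\in\mathcal D$, and so $H^1_f(\Q,V_j\otimes\chi_D)=0$ for $p=2$. The proposition follows from Theorem \ref{converse} applied to $E^D$.
\end{proof}

\section{Theorems for rational newforms}

\subsection{Proof of Theorem \ref{thmA}}

Let $E$ be any curve as in Section 2, and let $r\geq2$ be its Mordell--Weil rank. Choose a multiple $M_0$ of the integer $24\prod_pp^{2c_p-2}$ such that $M_0-1$ exceeds all the exceptional $j$ in Theorem \ref{greenberg}. Put
$$
M=M_0\,n\prod_{p\mid n}p^2(p^2-1)\ \leq\ M_0\,n^5,
$$
and let $j>0$ satisfy $j\equiv j_0\pmod M$. By Lemma \ref{sign} and Theorems \ref{greenberg} and \ref{kato}, $f_j$ has level $N$ and non-zero central value, and $\Sha(f_j)=\bigoplus_p\Sel_p(f_j)$ is finite.

Let $p^a\,\|\,n$. Apply Proposition \ref{compare}(i) with $m=a+2c_p$ if $p$ is odd, and with $m=a+2c_2+1$ if $p=2$. Together with \eqref{pairs} it gives $a_{d_p}(\Sel_p(f_j))\geq a$. By \eqref{ts} we have $t_p\geq r-1$, so $d_p\geq2\lfloor r/2\rfloor$. Therefore
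$$
(\Z/n\Z)^{2\lfloor r/2\rfloor}\subset\Sha(f_j).
$$
There are infinitely many such $j$, and the least is at most $M$.

The curve $y^2=x^3-34^2x$ has conductor $2^6\cdot17^2$. The descent map $(x,y)\mapsto(x,x-34)$, with values in $(\Q^\times/\Q^{\times2})^2$, sends its points
$$
(-2,48),\quad(-16,120),\quad(0,0),\quad(34,0)
$$
to $(-2,-1)$, $(-1,-2)$, $(-1,-34)$, $(34,2)$. These four classes are independent, so $r\geq2$. This proves the theorem at level $2^6\cdot17^2$. For the last assertion take Elkies's curve of $j$-invariant $0$ and rank at least $17$ \cite{El}. \qed

\subsection{Proof of Theorem \ref{thmB}}

Let $m$ be as in Proposition \ref{nonvanish} and put $k_0=72\cdot2^m$. Let $k=2j+2$ be a positive multiple of $k_0\,e(n)$. Then $j\equiv-1$ modulo both $36\cdot2^m$ and $e(n)$. Let $D$ be one of the integers given by Proposition \ref{family}. Proposition \ref{nonvanish} and Theorem \ref{kato} give (a), and show that
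$$
\Sha(g_k\otimes\chi_D)=\bigoplus_p\Sel_p(g_k\otimes\chi_D).
$$

Let $p^a\,\|\,n$. By Lemma \ref{cong}, $A_j^D[p^a]\cong E^D[p^a]$. As $E^D(\Q)[p]=0$, Proposition \ref{family}(ii) shows that the Kummer class of $P_D$ in $H^1(\Q,E^D[p^a])$ has order $p^a$. By Proposition \ref{family}(i) it lies in $R(E^D[p^a])$. Since $H^0(\Q,A_j^D)=0$, the map
$$
R(E^D[p^a])\to R(A_j^D)\subset\Sel_p(g_k\otimes\chi_D)
$$
is injective by \eqref{kum}. So $\Sel_p(g_k\otimes\chi_D)$ has an element of order $p^a$. As $p$ is odd, \eqref{pairs} shows that it contains $(\Z/p^a\Z)^2$. This gives (b). \qed

\end{document}
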